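\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{On the Picard lattice of a family of degree-two K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Xbar}{{\overline{\mathcal{X}}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $\mathcal{X}$ be the K3 surface over $\mathbb{Q}(t)$ with equation
\[
w^2=x^6+y^6+z^6+tx^2y^2z^2 .
\]
Bouyer, Costa, Festi, Nicholls, and West determined its geometric Picard lattice by machine computations with explicit divisors. We give a short proof by hand. The dual of the transcendental lattice is a projection of the homology of the Fermat fiber $t=0$. We read it off from Pham's classical intersection formula and a single line.
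\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Much of the geometry and arithmetic of a K3 surface is governed by its Picard lattice, but this lattice is hard to extract from an equation. The usual method has two difficult steps. One must find enough divisors, and one must then show that they generate the whole lattice and not just a sublattice of finite index. In this paper we treat a family for which both steps can be avoided.

Put $F_t=x^6+y^6+z^6+tx^2y^2z^2$, and consider the double planes
\[
X_t\colon w^2=F_t(x,y,z)\subset \PP(1,1,1,3).
\]
We write $\calX$ for the generic member, a K3 surface over $\QQ(t)$, and $\Xbar$ for the same surface over $\overline{\QQ(t)}$. We give a new proof of the following result of Bouyer, Costa, Festi, Nicholls, and West \cite[Theorem 1.1 and Computation 3.4]{BCFNW}. The notation for lattices is explained in Appendix~\ref{section:lattices}.

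\begin{theorem}\label{theorem:main}
The lattice $\Pic\Xbar$ has rank $19$, signature $(1,18)$, determinant $2^5\cdot3^3$, and discriminant group $(\ZZ/12\ZZ)^2\times\ZZ/6\ZZ$. Its discriminant form is
\begin{equation}\label{eq:q}
q(i,j,k)=\frac{ij-k^2}{6} \bmod 2\ZZ ,
\end{equation}
and up to isometry it is the only even lattice with this signature and discriminant form. Explicitly,
\begin{align*}
\Pic\Xbar&\cong E_8(-1)^{\oplus2}\oplus U(12)\oplus\langle-6\rangle\\
&\cong U\oplus E_8(-1)\oplus A_5(-1)\oplus A_2(-1)\oplus A_2(-4).
\end{align*}
\end{theorem}

\begin{remark}
The uniqueness clause of \cite[Theorem 1.1]{BCFNW} mentions only the discriminant group. It has to be read as including the discriminant form, which is what the proof given there uses. Indeed, the lattice $E_8(-1)^{\oplus2}\oplus\langle12\rangle\oplus\langle-12\rangle\oplus\langle-6\rangle$ has the same rank, signature, determinant, and discriminant group as $\Pic\Xbar$. Its discriminant form takes the value $1/12$, whereas \eqref{eq:q} does not.
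\end{remark}

The proof runs as follows. In Section~\ref{section:geometry} we use the diagonal symmetries of the family to define a lattice $T$ that carries the periods of all fibers. This lattice is defined topologically, so it can be computed on the Fermat fiber $X_0$, where a theorem of Pham \cite{Pham} provides generators for the homology. In Section~\ref{section:picard} we project these generators to $T\otimes\QQ$ and find $T\cong U(12)\oplus\langle6\rangle$. We then show that $\Pic\Xbar$ is the orthogonal complement of $T$. Section~\ref{section:consequences} records what this gives for the other fibers.

Apart from Pham's theorem, we use only textbook facts on K3 surfaces and lattices. We use no result of \cite{BCFNW}. That paper goes on to describe the Galois action on $\Pic\Xbar$, which is not part of its main theorem and is not considered here.

\section{Geometry}\label{section:geometry}

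We first define $T$, then show that the period varies inside $T\otimes\CC$, and finally list generators for the homology of $X_0$.

We work over $\CC$. Let $\mu_n$ be the group of $n$-th roots of unity, and let $\zeta_n=\exp(2\pi i/n)$. The curve $F_0=0$ is smooth, so there is an open disc $D\subset\CC$ around $0$ over which the $X_t$ form a smooth family of K3 surfaces. By parallel transport and Poincar\'e duality, we identify all the groups $H^2(X_t,\ZZ)$ and $H_2(X_t,\ZZ)$, for $t\in D$, with one lattice $H$. It is even and unimodular of signature $(3,19)$. Let $h\in H$ be the pullback of the class of a line in $\PP^2$, so that $h^2=2$.

The group $\Gamma=\mu_6\times\mu_6\times\mu_2$ acts on $X_0$ by
\[
(\alpha,\beta,\epsilon)\colon (x:y:z:w)\longmapsto(\alpha x:\beta y:z:\epsilon w),
\]
and it fixes $h$. It is generated by $u_1=(\zeta_6,1,1)$, $u_2=(1,\zeta_6,1)$, and $u_3=(1,1,-1)$. Let $G$ be the kernel of the character
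\[
\chi\colon\Gamma\to\mu_6,\qquad \chi(\alpha,\beta,\epsilon)=\alpha\beta\epsilon .
\]
The group $G$ has order $12$ and fixes the monomial $x^2y^2z^2$. It therefore acts on the whole family, and its action on $H$ does not depend on $t$. Define
\[
V=\{v\in H\otimes\QQ \;:\; v\cdot h=0 \text{ and } gv=v \text{ for all } g\in G\},\qquad T=V\cap H .
\]
The endomorphism
\begin{equation}\label{eq:p}
p(v)=\frac1{12}\sum_{g\in G}gv-\frac{v\cdot h}{2}\,h
\end{equation}
of $H\otimes\QQ$ is self-adjoint, takes values in $V$, and is the identity on $V$. Hence $V$ is nondegenerate and $p$ is the orthogonal projection onto it. Note that $p$ commutes with $\Gamma$. We write $u$ for the restriction of $u_1$ to $V$.

\begin{lemma}\label{lemma:dual}
We have $T^*=p(H)$. An element $g\in\Gamma$ with $\chi(g)=\zeta_6^k$ acts on $V$ as $u^k$, and $u^3=-1$.
\end{lemma}

\begin{proof}
Since $T$ is primitive in the unimodular lattice $H$, the homomorphisms $T\to\ZZ$ are exactly the maps $\tau\mapsto v\cdot\tau=p(v)\cdot\tau$ with $v\in H$. This proves the first claim. The second holds because $G$ acts trivially on $V$. In particular, $u^3$ is induced by the covering involution $u_3$. The invariants of $u_3$ in $H\otimes\QQ$ are $H^2(\PP^2,\QQ)=\QQ h$, so $u_3$ acts as $-1$ on $h^\perp$.
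\end{proof}

Let $\omega_t\in H\otimes\CC$ be the class of the holomorphic $2$-form on $X_t$ that equals $dx\wedge dy/w$ in the chart $z=1$. It depends holomorphically on $t$.

\begin{proposition}\label{prop:period}
For all $t\in D$ we have $\omega_t\in V\otimes\CC$. The period map $D\to\PP(V\otimes\CC)$, $t\mapsto[\omega_t]$, is not constant.
\end{proposition}

\begin{proof}
The form $dx\wedge dy/w$ is $G$-invariant, and its class is orthogonal to the algebraic class $h$. This proves the first claim.

The local Torelli theorem \cite[Proposition 6.2.8]{Huy} says that the period map of the universal deformation of a K3 surface is a local isomorphism. So if $[\omega_t]$ were constant, then for all small $t$ there would be an isomorphism $X_t\cong X_0$ inducing the identity on $H$. The double covers are given by $|h|$, so their branch curves would be projectively equivalent. Thus $F_t$ would lie in the $\GL_3(\CC)$-orbit of $F_0$. This orbit is smooth and locally closed, and its tangent space at $F_0$ consists of the sextics in the ideal $(x^5,y^5,z^5)$. But $dF_t/dt=x^2y^2z^2$ is not in that ideal.
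\end{proof}

To obtain generators of $H$, we use the classical description of the Milnor lattice of a sum of powers.

\begin{theorem}[{Pham \cite[Th\'eor\`eme 1]{Pham}}]\label{theorem:pham}
Let $a_1,a_2,a_3\geq2$, and let $M\subset\CC^3$ be the surface $z_1^{a_1}+z_2^{a_2}+z_3^{a_3}=1$. Let $u_i$ be the automorphism of $M$ that multiplies $z_i$ by $\zeta_{a_i}$, and let $\Gamma=\langle u_1,u_2,u_3\rangle$. Then $H_2(M,\ZZ)$ is generated by the $\Gamma$-translates of one class $e$, and in the group ring $\ZZ[\Gamma]$ we have
\begin{equation}\label{eq:pham}
\sum_{g\in\Gamma}(e\cdot ge)\,g=-(1-u_1)(1-u_2)(1-u_3)\bigl(1-(u_1u_2u_3)^{-1}\bigr).
\end{equation}
\end{theorem}

The group ring notation follows Looijenga's account of the case of equal exponents \cite[Section 2]{Loo}; for weighted diagonal hypersurfaces see also \cite[Section 7]{GLN}.

The coordinates $(\zeta_{12}x,\zeta_{12}y,w)$ identify the chart $z=1$ of $X_0$ with the surface $M$ for the exponents $(6,6,2)$, compatibly with the $u_i$. We keep the name $e$ for the image of Pham's class in $H$. We also need one curve on $X_0$, namely
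\[
\ell\colon\quad x=\zeta_{12}y,\quad w=z^3 .
\]
It maps isomorphically onto a line in $\PP^2$. Hence $\ell\cdot h=1$, and $\ell^2=-2$ by adjunction.

\begin{lemma}\label{lemma:generators}
The classes $ge$, for $g\in\Gamma$, generate $h^\perp\subset H$. Together with $\ell$ they generate $H$.
\end{lemma}

\begin{proof}
The complement of $M$ in $X_0$ is the smooth connected curve $C\colon w^2=x^6+y^6$, whose class is $h$. In the exact sequence
\[
H_2(M,\ZZ)\longrightarrow H_2(X_0,\ZZ)\longrightarrow H_2(X_0,M;\ZZ)\cong H_0(C,\ZZ)=\ZZ ,
\]
the second map is intersection with $C$. So the first map has image $h^\perp$, and the first claim follows from Theorem~\ref{theorem:pham}. The second follows from $\ell\cdot h=1$.
\end{proof}

\section{The Picard lattice of $\Xbar$}\label{section:picard}

The proof of Theorem~\ref{theorem:main} in \cite{BCFNW}, for which see also \cite[Chapter 3]{Fes}, obtains the rank from an isogeny with a Kummer surface. It then takes the orbits of five curves, two of them found by a computer search, and computes their intersection matrix over a finite field. A further machine computation at the primes $2$ and $3$ is used to show that these curves generate.

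Our argument combines two ideas from elsewhere. The first, due to Nikulin, is that the classes orthogonal to the invariants of a symplectic group are algebraic. Bini and Garbagnati \cite{BG} studied the quartic Dwork pencil through its symplectic automorphisms. Hashimoto \cite{Has} tabulated the invariant lattices of finite symplectic groups, using Niemeier lattices and a computer; we need no such classification. The second idea is to compute on a Fermat surface with Pham's cycles and one line, as Gvirtz and Skorobogatov do in \cite[Section 2]{GS}. The work closest to ours is that of Gvirtz, Loughran, and Nakahara \cite[Section 8]{GLN}, who used Pham's cycles to find the rank two transcendental lattice of $X_0$ itself. What we add is that the projection $p$ recovers from $X_0$ the transcendental lattice of the \emph{generic} fiber. Since $T^*=p(H)$ is an equality, no index is left to determine.

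\subsection{Computing the lattice $T$.}

\begin{proposition}\label{prop:T}
The lattice $T$ is isometric to $U(12)\oplus\langle6\rangle$.
\end{proposition}

\begin{proof}
We project the generators of Lemma~\ref{lemma:generators}.

\emph{Pham's cycles.} Put $e_i=u^{2i}p(e)$ for $i=0,1,2$. Since $u^3=-1$, each class $p(ge)$ is one of $\pm e_0,\pm e_1,\pm e_2$. So the $e_i$ generate $p(h^\perp)$, and in particular they span $V$. By \eqref{eq:p},
\[
p(e)\cdot u^kp(e)=e\cdot p(u_1^ke)=\frac1{12}\sum_{\chi(g)=\zeta_6^k}e\cdot ge .
\]
To evaluate these sums, apply to \eqref{eq:pham} the homomorphism $\ZZ[\Gamma]\to\ZZ[\sigma]/(\sigma^6-1)$ induced by $\chi$. It sends $u_1,u_2,u_3$ to $\sigma,\sigma,\sigma^3$. The $k$-th sum is therefore the coefficient of $\sigma^k$ in
\[
-(1-\sigma)^3(1-\sigma^3)=-2+3\sigma-3\sigma^2+2\sigma^3-3\sigma^4+3\sigma^5 .
\]
Thus
\begin{equation}\label{eq:gram}
e_i^2=-\frac16,\qquad e_i\cdot e_j=-\frac14\quad(i\neq j).
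\end{equation}
This Gram matrix is nonsingular, so $e_0,e_1,e_2$ is a basis of $V$. Put $s=\frac12(e_0+e_1+e_2)$. Then $s\cdot e_i=-\frac13$ and $s^2=-\frac12$.

\emph{The line.} The curve $\ell$ is preserved by $u_1u_2$. This element acts on $V$ as $u^2$, which permutes the $e_i$ cyclically. Hence $p(\ell)\in\QQ s$. The $G$-orbit of $\ell$ consists of the six curves
\[
\ell_\lambda\colon\quad x=\lambda\zeta_{12}y,\quad w=\lambda^3z^3\qquad(\lambda\in\mu_6),
\]
because $(\alpha,\beta,\epsilon)\in G$ sends $\ell$ to $\ell_\lambda$ with $\lambda=\alpha/\beta=\epsilon\alpha^2$. These curves lie over six distinct lines through $(0:0:1)$. The double cover is unramified over that point, and $\ell_\lambda$ passes through its preimage $(0:0:1:\lambda^3)$. So $\ell=\ell_1$ meets each of $\ell_{\zeta_3}$ and $\ell_{\zeta_3^2}$ transversally in one point, and it misses the three curves with $\lambda^3=-1$. By \eqref{eq:p},
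\[
p(\ell)^2=\ell\cdot p(\ell)=\frac{-2+1+1}{6}-\frac12=-\frac12=s^2 .
\]
Therefore $p(\ell)=\pm s$.

\emph{Conclusion.} By Lemmas~\ref{lemma:dual} and~\ref{lemma:generators}, the group $T^*$ is generated by $e_0,e_1,e_2,s$. The three vectors $f_i=s-e_i$ have sum $s$, so they form a basis of $T^*$. From \eqref{eq:gram} we get
\begin{equation}\label{eq:f}
f_i^2=0,\qquad f_i\cdot f_j=-\frac1{12}\quad(i\ne j).
\end{equation}
In the basis $f_0,\,-f_1,\,f_2-f_0-f_1$, the Gram matrix of $T^*$ is
\[
\begin{pmatrix}0&1/12&0\\1/12&0&0\\0&0&1/6\end{pmatrix}.
\]
Its inverse is the Gram matrix of $T$ in the dual basis.
\end{proof}

\subsection{Proving $T^\perp\cong\Pic\Xbar$.}

\begin{proposition}\label{prop:pic}
The lattice $\Pic\Xbar$ is isometric to the orthogonal complement $T^\perp$ of $T$ in $H$.
\end{proposition}

\begin{proof}
Since $V$ is nondegenerate of dimension $3$, the equation $\omega^2=0$ defines a smooth conic in the plane $\PP(V\otimes\CC)$. By Proposition~\ref{prop:period}, the period map is a nonconstant holomorphic map from $D$ to this conic. For each nonzero $v\in V$, the line $v^\perp$ meets the conic in at most two points, so $v\cdot\omega_t=0$ for only countably many $t$. As $V$ is countable, there is a transcendental number $t_0\in D$ such that $v\cdot\omega_{t_0}\neq0$ for all nonzero $v\in V$.

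For $v\in H$ we have $v\cdot\omega_{t_0}=p(v)\cdot\omega_{t_0}$, and this vanishes if and only if $p(v)=0$. By the Lefschetz theorem on $(1,1)$-classes, $\Pic X_{t_0}=T^\perp$.

Finally, extend $t\mapsto t_0$ to an embedding $\overline{\QQ(t)}\hookrightarrow\CC$. The resulting base change of $\Xbar$ is $X_{t_0}$. The Picard lattice of a K3 surface over an algebraically closed field is unchanged by field extension \cite[Lemma 17.2.2]{Huy}, so $\Pic\Xbar\cong\Pic X_{t_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Proposition~\ref{prop:T}, the lattice $T$ has signature $(2,1)$. So $\Pic\Xbar\cong T^\perp$ is even, of rank $19$ and signature $(1,18)$. By Theorem~\ref{theorem:nikulin}(1), its discriminant form is that of $T(-1)\cong U(12)\oplus\langle-6\rangle$, which is the form \eqref{eq:q} on $(\ZZ/12\ZZ)^2\times\ZZ/6\ZZ$. Its determinant is thus $(-1)^{18}\cdot12^2\cdot6=2^5\cdot3^3$.

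Uniqueness follows from Theorem~\ref{theorem:nikulin}(2), since $19>3+2$. Both lattices displayed in Theorem~\ref{theorem:main} are even of signature $(1,18)$. The first visibly has discriminant form \eqref{eq:q}, and so does the second by Lemma~\ref{lemma:model}.
\end{proof}

\section{Consequences}\label{section:consequences}

Knowing $T$ also gives information on the special fibers; compare \cite[Section 4]{BCFNW}.

\begin{corollary}
Let $t\in\CC$ be such that $X_t$ is smooth. Then the transcendental lattice of $X_t$ embeds primitively in $U(12)\oplus\langle6\rangle$. In particular, either $X_t$ has Picard number $20$, or $\Pic X_t\cong\Pic\Xbar$.
\end{corollary}

\begin{proof}
Join $0$ to $t$ by a path that avoids the finitely many singular fibers. Parallel transport along it commutes with $G$ and preserves $h$. As in Proposition~\ref{prop:period}, we get $\omega_t\in T\otimes\CC$. The transcendental lattice is therefore a primitive sublattice of $T$, and it either has rank $2$ or equals $T$.
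\end{proof}

\begin{remark}
The fiber $X_0$ provides a check on the computation. The class $\omega_0$ is an eigenvector of $u^2$ with eigenvalue different from $1$, while $u^2s=s$. So the transcendental lattice of $X_0$ is $T\cap s^\perp$. Let $f_0^*,f_1^*,f_2^*$ be the basis of $T$ dual to $f_0,f_1,f_2$. By \eqref{eq:f}, we have $(f_i^*)^2=6$ and $f_i^*\cdot f_j^*=-6$ for $i\neq j$. The basis $f_0^*-f_1^*,\ f_0^*-f_2^*$ of $T\cap s^\perp$ then has Gram matrix $\left(\begin{smallmatrix}24&12\\12&24\end{smallmatrix}\right)$, in agreement with \cite[Lemma 8.4]{GLN}.
\end{remark}

\appendix

\section{Background on lattices}\label{section:lattices}

Lattices are assumed integral and nondegenerate. We write $U$ for the hyperbolic plane, $A_n$ and $E_8$ for the positive definite root lattices, and $\langle n\rangle$ for the rank one lattice with a generator of square $n$. Multiplying the form of $L$ by $m$ gives $L(m)$. The dual of $L$ is $L^*=\{v\in L\otimes\QQ: v\cdot L\subset\ZZ\}$, and the discriminant group $L^*/L$ has order $|\det L|$. For even $L$, this group carries the discriminant form $q_L(v)=v^2\bmod2\ZZ$.

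\begin{theorem}[{Nikulin \cite[Corollaries 1.6.2 and 1.13.3]{Nik}}]\label{theorem:nikulin}
Let $L$ be an even lattice.
\begin{enumerate}
\item If $L$ is a primitive sublattice of an even unimodular lattice, then $q_{L^\perp}\cong-q_L$.
\item Suppose that $L$ is indefinite, that $L^*/L$ can be generated by $r$ elements, and that $L$ has rank greater than $r+2$. Then every even lattice with the same signature and discriminant form is isometric to $L$.
\end{enumerate}
\end{theorem}

The last lemma serves only to match our answer with the model given in \cite{BCFNW}.

\begin{lemma}\label{lemma:model}
The lattice $\Lambda=U\oplus E_8(-1)\oplus A_5(-1)\oplus A_2(-1)\oplus A_2(-4)$ has discriminant form \eqref{eq:q}.
\end{lemma}

\begin{proof}
The group $\Lambda^*/\Lambda$ has order $6\cdot3\cdot48=864$. Fundamental weights give vectors $a\in A_5(-1)^*$, $b\in A_2(-1)^*$, and $c_1,c_2\in A_2(-4)^*$ with
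\[
a^2=-\tfrac56,\qquad b^2=-\tfrac23,\qquad c_1^2=c_2^2=-\tfrac16,\qquad c_1\cdot c_2=-\tfrac1{12}.
\]
Put $\xi=a+2c_1+c_2$, $\eta=a+c_1+2c_2$, and $\theta=3a+b+2c_1+2c_2$. Then
\[
\xi^2=\eta^2=-2,\qquad \xi\cdot\eta=\tfrac1{12}-2,\qquad \xi\cdot\theta=\eta\cdot\theta=-4,\qquad\theta^2=-\tfrac16-10 .
\]
Hence $q_\Lambda(i\xi+j\eta+k\theta)=(ij-k^2)/6\bmod2\ZZ$ for all integers $i,j,k$. If $i\xi+j\eta+k\theta$ lies in $\Lambda$, then pairing with $\eta,\xi,\theta$ gives $12\mid i$, $12\mid j$, and $6\mid k$. So the kernel of the resulting map $\ZZ^3\to\Lambda^*/\Lambda$ is contained in $12\ZZ\times12\ZZ\times6\ZZ$, which has index $864$. By counting, the map is surjective and has exactly this kernel.
\end{proof}

\end{document}
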